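\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Expanders with unbounded exponent over the prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime, and $g(x,y)\in\Fp[x,y]$ be a quadratic polynomial with a non-zero $xy$-term. We prove that for every $b\ge 1$ there is an integer $k$, depending only on $b$, such that every $A\subset\Fp$ with $2\le |A|\le p^{1/k}$ satisfies
\[\max\Big\{|\underbrace{g(A,A)+\cdots+g(A,A)}_{k}|,\ |\underbrace{A\cdots A}_{k}|\Big\}\ge |A|^b.\]
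One of the two arguments of $g$ may be restricted to any set of size $|A|^{1/b}$. In particular, the Bourgain--Chang theorem on many sums or many products holds in $\Fp$ for all small product sets. The main step is a polynomial growth theorem for sets with few sums of products.
\end{abstract}

\section{Introduction}
Let $p$ be a prime. For $A\subset\Fp$ and a positive integer $k$, we write $kA=A+\cdots+A$ and $A^{(k)}=A\cdots A$ for the $k$-fold sumset and product set. For a field element $x$, we write $xA$ for the dilate of $A$ by $x$. The notation $X\ll Y$, $Y\gg X$ or $X=O(Y)$ means that $X\le CY$ for some constant $C$.

A polynomial is an \emph{expander} if it maps Cartesian powers of every small set $A$ to sets of size at least $|A|^{\alpha}$, for some $\alpha>1$. One also studies pairs of polynomials of which at least one must expand. For example, Koh, Mojarrad, Pham, and Valculescu \cite{KMPV} proved that
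\[|(A-A)^3+(A-A)^3|\gg |A|^{8/7},\qquad \max\{|A+A|,|f(A,A)|\}\gg |A|^{6/5},\]
for small $A\subset \Fp$ and non-degenerate quadratic $f$. They also found five-variable expanders with quadratic growth, built from powers of a primitive root.

Many exponents of this kind improved after Lewko \cite{L} and Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem over $\Fp$. Lewko obtained the sum-product exponent $49/38-\varepsilon$ for $|A|\le p^{1/3}$. Zhi \cite{Zhi} obtained the exponent $214/135$ for $AA+AA$, up to logarithms. Pham, Shen, Tran, and Xue \cite{PSTX} proved a near-linear bound for distances in $\Fp^2$.

In this paper, we ask for exponents that tend to infinity with the number of variables. Over the integers, Bourgain and Chang \cite{BC} proved the following result on a problem of Erd\H{o}s and Szemer\'edi \cite{ES}. For every $b$ there is $k$ such that
\begin{equation}\label{eq:BC}
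\max\{|kA|,|A^{(k)}|\}\ge |A|^b
\end{equation}
for all finite $A\subset\mathbb{Z}$ with $|A|\ge2$. P\'alv\"olgyi and Zhelezov \cite{PZ} gave a short proof with better bounds. Over the reals, (\ref{eq:BC}) follows from work of Mudgal \cite{Mu} together with the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT}. See Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ} for constructions in the opposite direction.

These proofs depend on prime factorization or on the subspace theorem, and neither tool exists in $\Fp$. In prime fields, the work of Bourgain, Glibichuk, and Konyagin \cite{BGK,GK} shows that $|kA^{(j)}|\ge|A|^b$ for small $A$, once both $k$ and $j$ are large in terms of $b$. There the degree of the summands grows with $b$. Our main theorem shows that summands of degree two are enough.

\begin{theorem}\label{main}
For every $b\ge1$ there is an integer $k$ with the following property. Let $p$ be a prime, and $g(x,y)\in\Fp[x,y]$ be a quadratic polynomial with a non-zero $xy$-term. Let $A,B\subset\Fp$ satisfy $2\le|A|\le p^{1/k}$ and $|B|\ge|A|^{1/b}$. Then
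\[\max\left\{|k\,g(A,B)|,\ |A^{(k)}|\right\}\ge|A|^b.\]
\end{theorem}

Take $B=A$, and $g(x,y)=xy$ or $g(x,y)=(x-y)^2$. Then the theorem says that either $A$ has many products, or the grid $A\times\cdots\times A\subset\Fp^k$ determines at least $|A|^b$ dot products, respectively distances. Both alternatives are needed. An interval has only $O_k(|A|^2)$ dot products, and a geometric progression has $|A^{(k)}|\le k|A|$. As far as we know, no such estimate with $k$ depending only on $b$ has appeared for sets of size a power of $p$ and summands of bounded degree.

The first consequence is that (\ref{eq:BC}) holds in $\Fp$ for every small set which contains a large product set, for example for $S=AA$.

\begin{corollary}\label{cor:prod}
For every $b\ge1$ there is $k$ with the following property. Let $S\subset\Fp$ satisfy $2\le|S|\le p^{1/k}$, and suppose that $AB\subset S$ for some $A,B\subset\Fp^*$ with $|A|,|B|\ge|S|^{1/b}$. Then
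\[\max\{|kS|,|S^{(k)}|\}\ge|S|^b.\]
\end{corollary}

We also obtain two families of expanders with arbitrarily large exponent. The first has only one monomial of degree greater than two.

\begin{corollary}\label{cor:poly}
For every $b\ge1$ there is $k$ such that, for $g$ as in Theorem \ref{main}, the polynomial
\[f=x_1x_2\cdots x_k+g(y_1,z_1)+\cdots+g(y_k,z_k)\]
satisfies $|f(A,\ldots,A)|\ge|A|^b$ for all $A\subset\Fp$ with $2\le|A|\le p^{1/k}$.
\end{corollary}

The second family is built from powers of a primitive root, as in \cite{KMPV}. The exponents may now range over an arbitrary set of polynomial density.

\begin{corollary}\label{cor:exp}
For every $b\ge1$ there is $k$ with the following property. Let $h$ be a generator of $\Fp^*$, let $k\le N\le p^{1/k}$, and let $E\subset\{1,\ldots,N\}$ satisfy $|E|\ge N^{1/b}$. Then
\[\left|\{h^{x_1+y_1}+\cdots+h^{x_k+y_k}\colon x_i,y_i\in E\}\right|\ge N^b.\]
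\end{corollary}

For dot products we prove a pinned version. It differs from (\ref{eq:BC}) only in that each summand is dilated by an element of $A$.

\begin{theorem}\label{pinned}
For every $b\ge1$ there is $k$ such that, for every $A\subset\Fp$ with $2\le|A|\le p^{1/k}$, either $|A^{(k)}|\ge|A|^b$, or there are $a_1,\ldots,a_k\in A$ with
\[|a_1A+\cdots+a_kA|\ge|A|^b.\]
\end{theorem}

The proofs rest on a structure theorem. The Katz--Tao lemma (see \cite{BKT}) bounds polynomial expressions in a large subset of a set with few sums of products, with a loss that grows with the number of terms. We obtain an exponent that is independent of the number of terms and polynomial in the degree, as it is for an interval.

\begin{theorem}\label{growth}
For every $b\ge1$ there is $C$ such that, for all integers $l,s\ge1$, there is $k$ with the following property. Let $A\subset\Fp^*$ satisfy $2\le|A|\le p^{1/k}$ and $|k(AA)|\le|A|^b$. Then there is $A'\subset A$ with $|A'|\ge|A|^{1/5}$ such that
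\[|x_1A'+\cdots+x_sA'|\le|A|^{Cj^C}\]
for all $1\le j\le l$ and all $x_1,\ldots,x_s\in A'^{(j)}$.
\end{theorem}

We do not prove (\ref{eq:BC}) itself for arbitrary small subsets of $\Fp$. That would be the excluded case $g(x,y)=x+y$ of Theorem \ref{main}. Our proofs use compactness, and we do not give an explicit value of $k$.

The idea is as follows. If $A$ has few sums of products, then its additive span behaves like a vector space of finite dimension, and linear algebra shows that it generates a ring of polynomial growth. If $A$ also has few products, then high powers of many elements of $A$ are short products of elements of $A$, up to a common factor. Together with an incidence bound, this lowers the exponent of growth by $1/2$. Repeating the step gives a contradiction.

We borrow several ideas. Our notion of dimension is Hrushovski's coarse dimension \cite{H}; see also \cite{BB}. Lemma \ref{pencil} adapts the classical argument of Flanders \cite{Fl} on spaces of matrices of bounded rank. Step 2 of Lemma \ref{rank} follows an idea of Lampert \cite{La} for trilinear forms, and Lemma \ref{petridis} uses the method of Petridis \cite{Pe}. For products of genuine subspaces of a field, see \cite{BCZ,Le}.

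Section 2 collects the tools. We prove Theorem \ref{growth} in Section 3 and Theorem \ref{pinned} in Section 4. Section 5 contains the proofs of Theorem \ref{main} and its corollaries.

\section{Tools}
The only deep result that we use is the following incidence bound.

\begin{theorem}[{\bf Lewko}, {\cite[Theorem 1]{L}}]\label{ST}
The number of incidences between $m$ points and $n$ lines in $\Fp^2$ is at most $3(mn)^{2/3}+m+n+2mn/p$.
\end{theorem}

We also use Ruzsa's inequality, which holds for finite sets in any abelian group:
\begin{equation}\label{eq:ruzsa}
|X-Y||Z|\le|X+Z||Y+Z|.
\end{equation}

We will argue by contradiction, so we consider primes $p_n$ and integers $N_n$ with
\begin{equation}\label{eq:setup}
N_n\to\infty,\qquad \log p_n/\log N_n\to\infty.
\end{equation}
Fix a non-principal ultrafilter, and let $F$ be the ultraproduct of the fields $\mathbb{F}_{p_n}$. It has characteristic zero. An \emph{internal} set $X\subset F^d$ is an ultraproduct of sets $X_n\subset\mathbb{F}_{p_n}^d$. Its \emph{dimension} is the ultralimit
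\[\delta(X)=\lim_n \log|X_n|/\log N_n.\]
Counting arguments are applied to the sets $X_n$, and an inequality such as $|X|\ge N^a$ is meant to hold for almost all $n$. We use countable saturation in two forms. An internal set which is covered by countably many internal sets is covered by finitely many of them. If each of a sequence of increasingly strong internal conditions can be satisfied, then all of them can be satisfied at once.

A set is \emph{open} if it is a countable union of internal sets. Its dimension is the supremum of the dimensions of its internal subsets.

\begin{definition}
A \emph{space} is an open $\Q$-subspace $U\subset F$ with $\delta(U)<\infty$. For a finite set $T\subset F$, we write $TU=\sum_{t\in T}tU$.
\end{definition}

Sums, intersections and dilates of spaces are spaces. The $\Q$-span $\spn{\Gamma}$ of an internal set $\Gamma$ is open. Put $\Gamma^\pm=\Gamma\cup(-\Gamma)\cup\{0\}$. By saturation, each internal subset of $T\spn{\Gamma}$ lies in a rational dilate of $\sum_{t\in T}t(j\Gamma^\pm)$ for some $j$. It follows from (\ref{eq:ruzsa}) that
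\begin{equation}\label{eq:span}
\text{if }\delta(j\Gamma)\le b\text{ for all }j,\text{ then }\delta(\spn{\Gamma})\le2b.
\end{equation}

\begin{lemma}\label{modular}
For spaces $U,V$, we have $\delta(U+V)+\delta(U\cap V)=\delta(U)+\delta(V)$.
\end{lemma}
\begin{proof}
For non-empty internal sets $X\subset U$, $Y\subset V$, and $Z\subset U\cap V$, we have
\[|X||Y|\le|X+Y||(X-X)\cap(Y-Y)|,\qquad |X+Y||Z|\le|X+Z||Y-Z|.\]
Every internal subset of $U+V$ lies in some $X+Y$, so the lemma follows by taking suprema.
\end{proof}

We write $[U:V]=\delta(U+V)-\delta(V)=\delta(U)-\delta(U\cap V)$. This quantity increases with $U$ and decreases with $V$. Lemma \ref{modular} gives
\[[U:W]\le[U:V]+[V:W],\quad [U+U':V]\le[U:V]+[U':V],\quad [TU:TV]\le|T|\,[U:V],\]
and, for every $t\in F$,
\begin{equation}\label{eq:nullity}
\delta(\{v\in U\colon tv\in V\})=\delta(U)-[tU:V].
\end{equation}

The next two lemmas are forms of double counting.

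\begin{lemma}\label{fubini}
Let $U,V$ be spaces, and $\Gamma$ be a non-empty internal set of finite dimension. Suppose that $[xU:V]\le\rho$ for all $x\in\Gamma$. Then $\{(x,v)\in\Gamma\times U\colon xv\in V\}$ has dimension at least $\delta(\Gamma)+\delta(U)-\rho$. Moreover, for each $\eta>0$ there is a non-empty internal set $S\subset U$ with $\delta(S)\ge\delta(U)-\rho-\eta$ such that
\[\delta(\{x\in\Gamma\colon xv\in V\})\ge\delta(\Gamma)-\rho-\eta\quad\text{for all }v\in S.\]
\end{lemma}
\begin{proof}
Write $U$ and $V$ as increasing unions of internal sets $U_i$ and $V_i$. By (\ref{eq:nullity}), the internal sets
\[\left\{x\in\Gamma\colon|\{v\in U_i\colon xv\in V_i\}|\ge N^{\delta(U)-\rho-\eta}\right\}\]
cover $\Gamma$. They increase with $i$, so one of them is $\Gamma$. For this $i$, at least $|\Gamma|N^{\delta(U)-\rho-\eta}$ pairs $(x,v)\in\Gamma\times U_i$ satisfy $xv\in V_i$. This proves the first claim. For the second, let $S$ consist of those $v\in U_i$ which lie in at least half of the average number of these pairs.
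\end{proof}

\begin{lemma}\label{cover}
Let $\Gamma$ and $S$ be non-empty internal subsets of a space $P$. There is a non-empty internal set $\Gamma'\subset\Gamma$ with $\Gamma'-\Gamma'\subset S-S$ and $\delta(\Gamma')\ge\delta(\Gamma)+\delta(S)-\delta(P)$.
\end{lemma}
\begin{proof}
Take $\Gamma'=\Gamma\cap(z-S)$, where $z$ has the most representations in $\Gamma+S\subset P$.
\end{proof}

When spaces $P$ and $V$ are fixed, we write
\begin{equation}\label{eq:rank}
K_t=\{v\in P\colon tv\in V\},\qquad r(t)=[tP:V]=\delta(P)-\delta(K_t).
\end{equation}
These are the kernel and the rank of multiplication by $t$, as a map $P\to F/V$. We have $r(t+cu)\le r(t)+r(u)$ for $c\in\Q$. Both $\delta(tP+V)$ and $\delta(K_t)$ are suprema of the dimensions of countably many internal sets which depend internally on $t$. Hence the sets $\{t\colon r(t)>a\}$ and $\{t\colon r(t)<a\}$ are open.

\begin{lemma}\label{pencil}
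Let $t,u\in F$, and let $c_1,\ldots,c_Q$ be distinct non-zero integers. Then
\[[uK_t:V+tP]\le\max_i r(t+c_iu)-r(t)+\delta(P)/Q.\]
\end{lemma}
\begin{proof}
Put $S_j=K_{t+c_1u}+\cdots+K_{t+c_ju}$ and $S_0=\{0\}$. There is $j<Q$ such that $\delta(S_{j+1})-\delta(S_j)\le\delta(P)/Q$. With $S=S_j$ and $c=c_{j+1}$, this gives
\[\delta(K_{t+cu})\le\delta(K_{t+cu}\cap S)+\delta(P)/Q.\]
For $v\in K_{t+c_iu}$, we have $tv\equiv-c_iuv$ and $(t+cu)v\equiv(c-c_i)uv$ modulo $V$. Therefore
\[tS+V=uS+V=(t+cu)S+V.\]
By (\ref{eq:nullity}), it follows that $\delta(K_{t+cu}\cap S)=\delta(K_t\cap S)$. We also have $u(K_t\cap S)\subset V+tP$, so $\delta(K_t\cap S)\le\delta(K_t)-[uK_t:V+tP]$. Combining these estimates proves the lemma.
\end{proof}

We measure the growth of a non-empty internal set $\Gamma\subset F^*$ in two ways. With $\Gamma^{(0)}=\{1\}$, put
\begin{align*}
G_l(\Gamma)&=\sup\{\delta(T\spn{\Gamma})\colon T\subset\Gamma^{(l)}\text{ finite}\},\\
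H_I(\Gamma)&=\sup\{\delta(T^{(I)}\spn{\Gamma})\colon T\subset\Gamma,\ |T|\le I\}.
\end{align*}
Both are non-decreasing in $\Gamma$ and in the index, and $G_0(\Gamma)=\delta(\spn{\Gamma})$. The next lemma lets us remove small errors.

\begin{lemma}\label{limit}
Let $\Gamma\subset F^*$ be internal, $\alpha\in\mathbb{R}$, and $y_0,y_1,\ldots\in[0,\infty]$. Suppose that for each $m\ge1$ there is a non-empty internal set $\Gamma_m\subset\Gamma$ with $\delta(\Gamma_m)\ge\alpha-1/m$ such that
\[\delta(T\spn{\Gamma_m})\le y_l+1/m\quad\text{whenever }l\le m,\ T\subset\Gamma_m^{(l)},\ |T|\le m.\]
Then there is a non-empty internal set $\Gamma'\subset\Gamma$ with $\delta(\Gamma')\ge\alpha$ and $G_l(\Gamma')\le y_l$ for all $l$.
\end{lemma}
\begin{proof}
For each $m$, consider the following condition on a non-empty set $\Gamma'\subset\Gamma$: we have $|\Gamma'|\ge N^{\alpha-2/m}$, and $|\sum_{t\in T}t(m\Gamma'^\pm)|\le N^{y_l+2/m}$ whenever $l\le m$, $T\subset\Gamma'^{(l)}$, and $|T|\le m$. These conditions are internal and increasingly strong. The set $\Gamma_m$ satisfies the $m$-th one, since the largest of these sums is attained by an internal choice of $T$. By saturation, some $\Gamma'$ satisfies all of them.
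\end{proof}

\section{Proof of Theorem \ref{growth}}
In this section we fix $\alpha,D>0$ and put $\varepsilon=\alpha/(4D)$. Constants may depend on $\alpha$ and $D$. We call a non-empty internal set $\Gamma\subset F^*$ \emph{extremal} if $\delta(\Gamma)\ge\alpha/2$, $G_1(\Gamma)\le D$, and every non-empty internal $\Gamma'\subset\Gamma$ satisfies
\begin{equation}\label{eq:extremal}
\delta(\Gamma)-\delta(\Gamma')\ge\varepsilon\big(G_0(\Gamma)-G_0(\Gamma')\big)+\varepsilon\big(G_1(\Gamma)-G_1(\Gamma')\big).
\end{equation}

\begin{lemma}\label{exists}
If $\delta(\Gamma)\ge\alpha$ and $G_1(\Gamma)\le D$, then $\Gamma$ has an extremal subset.
\end{lemma}
\begin{proof}
The supremum of $\delta-\varepsilon G_0-\varepsilon G_1$ over the non-empty internal subsets of $\Gamma$ is at least $\alpha-2\varepsilon D=\alpha/2$. Take a maximizing sequence along which $\delta$, $G_0$ and $G_1$ converge. Lemma \ref{limit} shows that the supremum is attained, and any maximizer is extremal.
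\end{proof}

For an extremal set, a space which nearly contains each dilate $x\spn{\Gamma}$ must be nearly as large as all of these dilates together.

\begin{lemma}\label{rank}
There is a constant $C_0\ge1$ such that, for every extremal set $\Gamma$ with span $P$ and every space $V$,
\[G_1(\Gamma)-\delta(V)\le C_0\sup_{x\in\Gamma}\,[xP:V].\]
\end{lemma}
\begin{proof}
Let $\iota$ be the supremum, and use the notation (\ref{eq:rank}). We may assume that $\iota<\alpha/4$, since otherwise $C_0=4D/\alpha$ works. Put $a=(1+1/\varepsilon)\iota$, and let $\eta>0$ be small.

\emph{Step 1.} We show that the open set $Z=\{(u,v)\in P\times P\colon uv\in V\}$ satisfies
\begin{equation}\label{eq:Z}
\delta(Z)\ge2\delta(P)-a.
\end{equation}
Lemma \ref{fubini} gives an internal set $S_0\subset P$ with $\delta(S_0)\ge\delta(P)-\iota-\eta$ and the following property. For each $v\in S_0$, the space $K_v$ contains an internal set $\Gamma'\subset\Gamma$ with $\delta(\Gamma')\ge\delta(\Gamma)-\iota-2\eta$. Since $\spn{\Gamma'}\subset K_v$, inequality (\ref{eq:extremal}) gives
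\[r(v)\le G_0(\Gamma)-G_0(\Gamma')\le(\iota+2\eta)/\varepsilon.\]
Now apply the first part of Lemma \ref{fubini} to $S_0$ and let $\eta\to0$. This proves (\ref{eq:Z}).

\emph{Step 2.} We find a space $L\subset P$ and an internal set $S\subset L$ with
\begin{equation}\label{eq:S}
\delta(S)\ge\delta(P)-a-\eta,\qquad\delta(L)\le\delta(S)+2\eta,\qquad r(u)\le a+2\eta\ \text{ for all }u\in S.
\end{equation}
Choose an internal set $Z_0\subset Z$ with $\delta(Z_0)>\delta(Z)-\eta$. Delete the pairs $(u,v)$ for which $u$ is the first coordinate of fewer than $N^{\delta(P)-a-2\eta}$ pairs of $Z_0$. By (\ref{eq:Z}), the remaining set $Z_1$ has the same dimension as $Z_0$. Every first coordinate $u$ of $Z_1$ satisfies $r(u)\le a+2\eta$.

By dyadic pigeonholing, there are an internal set $Y\subset P$ and a number $d$ with $\delta(Y)+d=\delta(Z_1)$ such that $\{u\colon(u,v)\in Z_1\}$ has dimension $d$ for every $v\in Y$. In particular $d\ge\delta(P)-a-\eta$. If $\delta(K_v)\ge d+2\eta$ for all $v\in Y$, then Lemma \ref{fubini} would give $\delta(Z)\ge\delta(Z_1)+2\eta$, which is false. Hence some $v\in Y$ has $\delta(K_v)<d+2\eta$. Then $L=K_v$ and $S=\{u\colon(u,v)\in Z_1\}$ satisfy (\ref{eq:S}).

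\emph{Step 3.} Choose an integer $Q\ge\delta(P)/\eta$. For each $(t,u)\in S\times S$ there is $c\in\{0,\ldots,Q\}$ such that
\[r(t+cu)>r(t+c'u)-\eta\quad\text{for all }c'\in\{0,\ldots,Q\}.\]
For fixed $c$ this condition is open. By saturation, a single $c$ works on an internal set of pairs of dimension $2\delta(S)$. For these pairs $t+cu$ lies in $L$. By pigeonholing, there are $t_0\in L$ and an internal set $U\subset S$ with
\[\delta(U)\ge2\delta(S)-\delta(L)\ge\delta(P)-a-3\eta\]
such that $(t_0-cu,u)$ is one of these pairs for every $u\in U$. By (\ref{eq:S}), we have $r(t_0)\le2a+4\eta$. Put $K=K_{t_0}$. Lemma \ref{pencil}, applied with the $Q$ non-zero integers $c'-c$, gives
\begin{equation}\label{eq:U}
[uK:V+t_0P]\le2\eta\quad\text{for all }u\in U.
\end{equation}

\emph{Step 4.} Apply Lemma \ref{cover} first with $U$, and then with an internal subset of $K$ of dimension at least $\delta(K)-\eta$. We obtain $\Gamma'\subset\Gamma$ with
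\[\delta(\Gamma')\ge\delta(\Gamma)-3a-8\eta,\qquad\Gamma'-\Gamma'\subset(U-U)\cap K.\]
Fix $x_0\in\Gamma'$, and put $W=V+t_0P+x_0P$. Then $\delta(W)\le\delta(V)+2a+\iota+4\eta$, and (\ref{eq:U}) gives $[xK:W]\le4\eta$ for all $x\in\Gamma'$. We have $\spn{\Gamma'}\subset K+\Q x_0$, and countable sets have dimension zero. Thus every finite $T\subset\Gamma'$ satisfies
\[\delta(T\spn{\Gamma'})\le\delta(V)+2a+\iota+4\eta(|T|+1).\]
Since $\eta$ is arbitrary, Lemma \ref{limit} gives $\Gamma''\subset\Gamma$ with $\delta(\Gamma'')\ge\delta(\Gamma)-3a$ and $G_1(\Gamma'')\le\delta(V)+2a+\iota$. By (\ref{eq:extremal}), we conclude that $G_1(\Gamma)\le\delta(V)+2a+\iota+3a/\varepsilon$, as required.
\end{proof}

The first inequality of the next lemma is the polynomial growth. The second says that a number of generators proportional to the degree already accounts for this growth.

\begin{lemma}\label{poly}
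There is an integer $C=C(\alpha,D)$ with the following property. If $\Gamma\subset F^*$ is internal, $\delta(\Gamma)\ge\alpha$, and $G_1(\Gamma)\le D$, then there is an internal set $\Gamma'\subset\Gamma$ with $\delta(\Gamma')\ge\alpha/4$ such that
\[G_l(\Gamma')\le Cl^C\quad\text{and}\quad G_l(\Gamma')\le H_{Cl}(\Gamma)+C\qquad\text{for all }l\ge1.\]
\end{lemma}
\begin{proof}
By Lemma \ref{exists}, we may replace $\Gamma$ by an extremal subset. Put $P=\spn{\Gamma}$ and $c=1/(2C_0)$. For finite $T\subset\Gamma$, Lemma \ref{rank} with $V=TP$ shows that adding a suitable element of $\Gamma$ to $T$ multiplies $G_1(\Gamma)-\delta(TP)$ by at most $1-c$. So for each $I\ge1$ there is a non-empty set $T_I\subset\Gamma$ with $|T_I|\le I$ and $G_1(\Gamma)-\delta(T_IP)\le De^{-cI}$. A finite subset of $P$ lies in the span of finitely many elements of $\Gamma$. Hence
\begin{equation}\label{eq:exp}
[TP:T_IP]\le De^{-cI}\quad\text{for all finite }T\subset P.
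\end{equation}

Fix $I_0$ with $De^{-cI_0}\le\alpha/4$, and put $m=I_0+2$. We claim that for each $\eta>0$ there are $T\subset P$ with $|T|\le m$, and an internal set $\Gamma_\eta\subset\Gamma$ with $\delta(\Gamma_\eta)\ge\alpha/4-3\eta$, such that
\begin{equation}\label{eq:gen}
[xP:TP]\le8\eta\quad\text{for all }x\in\Gamma_\eta.
\end{equation}
Use the notation (\ref{eq:rank}) with $V=T_{I_0}P$. By (\ref{eq:exp}), we have $r(u)\le\alpha/4$ for all $u\in P$. Choose $t\in P$ with $r(t)>\sup_{u\in P}r(u)-\eta$, and put $W=V+tP$. Lemma \ref{pencil} with large $Q$ gives $[uK_t:W]\le2\eta$ for all $u\in P$.

Now apply Lemma \ref{fubini} to $K_t$, $W$, and an internal subset of $P$ of dimension at least $\delta(P)-\eta$. We obtain an internal set $S\subset K_t$ with $\delta(S)\ge\delta(P)-\alpha/4-3\eta$ such that $\{u\in P\colon uv\in W\}$ has dimension at least $\delta(P)-4\eta$ for every $v\in S$. In other words, $[vP:W]\le4\eta$ for $v\in S$. Lemma \ref{cover} gives $\Gamma_\eta\subset\Gamma$ of the required dimension with $\Gamma_\eta-\Gamma_\eta\subset S-S$. For any $x_0\in\Gamma_\eta$, the set $T=T_{I_0}\cup\{t,x_0\}$ satisfies (\ref{eq:gen}). This proves the claim.

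We have $|T^{(j)}|\le(j+1)^m$. Applying (\ref{eq:gen}) to one factor at a time, we obtain $[xP:T^{(l)}P]\le8\eta l(l+1)^m$ for all $x\in\Gamma_\eta^{(l)}$. Thus every finite $T'\subset\Gamma_\eta^{(l)}$ satisfies
\begin{equation}\label{eq:Tprime}
\delta(T'\spn{\Gamma_\eta})\le\delta(T^{(l)}P)+8\eta l(l+1)^m|T'|.
\end{equation}
We bound $\delta(T^{(l)}P)$ in two ways, both independent of $\eta$. First, $\delta(T^{(l)}P)\le(l+1)^mD$. Second, choose an integer $C_1$ with $e^{cC_1}\ge2e(C_1+1)$, and put $I=C_1l$. For $j\le l$, we have $|T_I^{(j)}|\le\binom{I+l}{l}\le(e(C_1+1))^l$. Replacing the factors $T$ by $T_I$ one at a time and using (\ref{eq:exp}), we get
\[[T^{(l)}P:T_I^{(l)}P]\le l(l+1)^m(e(C_1+1))^lDe^{-cC_1l}\le Dl(l+1)^m2^{-l}=O(1).\]
Therefore $\delta(T^{(l)}P)\le H_{C_1l}(\Gamma)+O(1)$. The lemma now follows from (\ref{eq:Tprime}) and Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
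Let $C=C(1,2b)+1$, with the constant from Lemma \ref{poly}. Suppose that the theorem fails for some $l$ and $s$. Take a counterexample $A_n\subset\mathbb{F}_{p_n}^*$ for each $k=n$, and put $N_n=|A_n|$. Then $p_n\ge N_n^n\ge n+1$. The $n$-fold sumset of any set with at least two elements therefore has at least $n+1$ elements. Hence $N_n^b\ge n+1$, and (\ref{eq:setup}) holds.

The ultraproduct $A$ has $\delta(A)=1$, and (\ref{eq:span}) gives $G_1(A)\le\delta(\spn{AA})\le2b$. By Lemma \ref{poly}, there is an internal set $A'\subset A$ with $\delta(A')\ge1/4$ and $G_j(A')<Cj^C$ for all $j\ge1$. For almost all $n$, the set $A'_n$ satisfies the conclusion of the theorem. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{pinned}}
We first state the consequence of Theorem \ref{ST} that we need. This is the only place where we use that $p$ exceeds every fixed power of $N$.

\begin{lemma}\label{incid}
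Let $M$ be a space, and $\Lambda$ be an internal set with $0<\delta(\Lambda)\le2\delta(M)$. Then
\[\sup_{\lambda\in\Lambda}\delta(M+\lambda M)\ge\delta(M)+\delta(\Lambda)/2.\]
\end{lemma}
\begin{proof}
Let $\sigma$ be the supremum, and put $a=\delta(\Lambda)$. Let $M_0\subset M$ be internal, of dimension $\mu\ge0$. Consider the $|M_0|^2$ lines $y=ux+v$ with $u,v\in M_0$, and the points $(\lambda,y)$ with $\lambda\in\Lambda$ and $y\in\lambda M_0+M_0$. The set of points has dimension at most $a+\sigma$, and every line contains $|\Lambda|$ of them. By (\ref{eq:setup}), the last term in Theorem \ref{ST} is negligible. Hence
\[a+2\mu\le\max\left\{\tfrac23(a+\sigma+2\mu),\ a+\sigma,\ 2\mu\right\}.\]
Since $a>0$, this gives $\sigma\ge\min\{\mu+a/2,\,2\mu\}$. Now let $\mu\to\delta(M)$.
\end{proof}

We say that an internal set $\Gamma\subset F^*$ has \emph{few products} if $\sup_j\delta(\Gamma^{(j)})<\infty$. This property passes to subsets.

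\begin{lemma}\label{powers}
Let $\Gamma$ have positive dimension and few products, and let $0<\kappa\le1$. There are an internal set $\Gamma'\subset\Gamma$ of positive dimension, an element $x_0\in\Gamma'$, and a constant $C$ with the following property. For each integer $W\ge1$, there are a positive integer $\nu\le CW^{2\kappa}$ and $q\in F^*$ such that
\[(x/x_0)^w\in q\,\Gamma^{(\nu)}\quad\text{for all }x\in\Gamma'\text{ and }0\le w\le W.\]
\end{lemma}
\begin{proof}
The numbers $\beta_j=\delta(\Gamma^{(j)})$ increase to a finite limit $\beta$. Choose $i_0$ such that $2(1+1/\kappa)(\beta-\beta_{4^{i_0}})\le\delta(\Gamma)/2$, and put $j_s=4^{i_0+\lfloor\kappa s\rfloor}$. We construct internal sets $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ and elements $z_s\in F^*$ such that
\begin{equation}\label{eq:powers}
x^{2^s}\in z_s\Gamma^{(j_s)}\quad\text{for all }x\in\Gamma_s.
\end{equation}
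For $s=0$, take $z_0=y^{1-j_0}$ with any $y\in\Gamma$.

Suppose that (\ref{eq:powers}) holds for $s$, and put $j=j_{s+1}\ge j_s$. For $x\in\Gamma_s$ and $\gamma\in\Gamma^{(j)}$, the quotient $x^{2^{s+1}}/\gamma$ lies in a fixed dilate of $\Gamma^{(2j)}/\Gamma^{(j)}$. By (\ref{eq:ruzsa}) with $Z=\Gamma^{(j)}$, this set has dimension at most $\beta_{3j}+\beta_{2j}-\beta_j$. Let $z_{s+1}$ be the most frequent quotient, and $\Gamma_{s+1}$ be the set of $x$ which produce it. Since $x$ and the quotient determine $\gamma$, we have
\[\delta(\Gamma_{s+1})\ge\delta(\Gamma_s)+\beta_j-(\beta_{3j}+\beta_{2j}-\beta_j)\ge\delta(\Gamma_s)-2(\beta_{4j}-\beta_j).\]
Each power of $4$ occurs at most $1+1/\kappa$ times among the $j_s$. The losses therefore telescope, and their sum is at most $\delta(\Gamma)/2$. By saturation, there is an internal set $\Gamma'\subset\bigcap_s\Gamma_s$ with $\delta(\Gamma')\ge\delta(\Gamma)/2$.

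Fix $x_0\in\Gamma'$, and write $x_0^{2^s}=z_s\gamma_s$ with $\gamma_s\in\Gamma^{(j_s)}$. For $x\in\Gamma'$, both $1$ and $(x/x_0)^{2^s}$ lie in $\gamma_s^{-1}\Gamma^{(j_s)}$. Let $S$ be the least integer with $2^S>W$. Writing $w$ in binary, we obtain the conclusion with $q=\prod_{s<S}\gamma_s^{-1}$ and $\nu=\sum_{s<S}j_s\ll W^{2\kappa}$.
\end{proof}

The next lemma lowers the exponent of growth.

\begin{lemma}\label{lower}
Let $\Gamma$ have positive dimension and few products. Suppose that $G_l(\Gamma)\ll l^d$ for all $l\ge1$, where $d\ge0$. Then there is an internal set $\Gamma'\subset\Gamma$ of positive dimension such that $H_I(\Gamma')\ll I^{d-1/2}$ for all $I\ge1$.
\end{lemma}
\begin{proof}
Take $\Gamma'$ and $x_0$ from Lemma \ref{powers} with $\kappa=1/(8d+8)$, and put $P=\spn{\Gamma}$. Given $x_1,\ldots,x_I\in\Gamma'$, define the finite sets
\[Y_W=\Big\{\prod_{i=1}^I(x_i/x_0)^{w_i}\colon0\le w_1,\ldots,w_I\le W\Big\},\]
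and put $Z=Y_IP$. Since $\{x_1,\ldots,x_I\}^{(I)}\subset x_0^IY_I$, it suffices to show that $\delta(Z)\ll I^{d-1/2}$, uniformly in the $x_i$.

For $0\le l\le I$, let $m_l$ be the supremum of the dimensions of the spaces
\begin{equation}\label{eq:M}
M=Y_{(l+1)I}\,TP,\qquad T\subset\Gamma^{(l)}\text{ finite and non-empty}.
\end{equation}
Lemma \ref{powers} with $W=(I+1)I$ gives $Y_W\subset q^I\Gamma^{(\nu I)}$, where $\nu\ll I^{4\kappa}$. Therefore
\begin{equation}\label{eq:upper}
m_l\le G_{\nu I+I}(\Gamma)\ll I^{(1+4\kappa)d}\le I^{d+1/2}.
\end{equation}

Now let $l<I$, and let $M$ be as in (\ref{eq:M}). It contains a dilate of $Z$, so $\delta(M)\ge\delta(Z)$. Each $z\in Z$ is a rational linear combination of elements of $Y_IT'$, for some finite $T'\subset\Gamma$. We may assume that $x_0\in T'$. Then
\[x_0M+zM\subset Y_{(l+2)I}\,(T'T)P,\]
so $\delta(M+(z/x_0)M)\le m_{l+1}$ for every $z\in Z$. We apply Lemma \ref{incid} to internal subsets of $x_0^{-1}Z$, and take the supremum over these subsets and over $M$. This gives
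\[m_{l+1}\ge m_l+\delta(Z)/2.\]
Hence $m_I\ge I\delta(Z)/2$, and the lemma follows from (\ref{eq:upper}).
\end{proof}

\begin{lemma}\label{key}
If an internal set $\Gamma\subset F^*$ has positive dimension and few products, then $G_1(\Gamma)=\infty$.
\end{lemma}
\begin{proof}
Suppose that $G_1(\Gamma)<\infty$. Call $d\ge0$ \emph{admissible} if some internal set $\Gamma'\subset\Gamma$ of positive dimension satisfies $G_l(\Gamma')\ll l^d$. By the first inequality of Lemma \ref{poly}, some $d$ is admissible.

Let $d$ be admissible. Lemma \ref{lower} gives $\Gamma''\subset\Gamma$ of positive dimension with $H_I(\Gamma'')\ll I^{d-1/2}$. Since $H_I(\Gamma'')\ge\delta(\Gamma'')>0$, we have $d\ge1/2$. The second inequality of Lemma \ref{poly}, applied to $\Gamma''$, now shows that $d-1/2$ is admissible. This cannot continue indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinned}]
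Suppose that $A_n$ is a counterexample for each $k=n$, and put $N_n=|A_n|$. Taking all $a_i$ equal and non-zero, we see as before that (\ref{eq:setup}) holds. Let $A$ be the ultraproduct, and put $\Gamma=A\setminus\{0\}$. Then $\delta(\Gamma)=1$, and $\Gamma$ has few products.

For finite $T\subset\Gamma$ and $j\ge1$, put $E=\sum_{t\in T}t(jA)$. The set $E+E$ is a sum of a fixed number of dilates of $A$ by elements of $A$, so $\delta(E+E)\le b$. By (\ref{eq:ruzsa}), we get $\delta(E-E)\le2b$. The set $\sum_{t\in T}t(j\Gamma^\pm)$ is covered by finitely many translates of $E-E$. Hence $G_1(\Gamma)\le2b$, which contradicts Lemma \ref{key}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cor:prod}--\ref{cor:exp}}
To allow a second set $B$, we need the following lemma.

\begin{lemma}\label{petridis}
Let $\Gamma\subset F^*$ be a non-empty internal set. Let $X,Y$ be spaces with $\delta(X)>0$, and suppose that $xX\subset Y$ for all $x\in\Gamma$. Then $G_1(\Gamma)<\infty$.
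\end{lemma}
\begin{proof}
The span $P=\spn{\Gamma}$ is a space, since $vP\subset Y$ for any non-zero $v\in X$. Put $\lambda=(\delta(Y)+1)/\delta(X)$. For a space $Z$, define
\[G(Z)=\sup\{\delta(TZ)\colon T\subset\Gamma\text{ finite}\},\qquad f(Z)=G(Z)-\lambda\delta(Z).\]
The function $f$ is invariant under dilations. Since $T(Z+Z')=TZ+TZ'$ and $T(Z\cap Z')\subset TZ\cap TZ'$, Lemma \ref{modular} gives
\[f(Z+Z')+f(Z\cap Z')\le f(Z)+f(Z').\]
On the spaces contained in $X$, the function $f$ is bounded, and $f(X)\le-1$.

Let $0<\kappa<1/(2\lambda)$, and put $\eta=\kappa^2/\delta(Y)$. Choose a space $X'\subset X$ with $f(X')\le-1$ such that $f(X')\le f(Z)+\eta$ for all spaces $Z\subset X$. Then $\delta(X')\ge1/\lambda$. For any space $Z$ and any $c\ne0$, the space $Z\cap cX'$ is a dilate of a space contained in $X$. Hence $f(Z+cX')\le f(Z)+\eta$. By induction, every finite $R\subset P\setminus\{0\}$ satisfies
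\[G(RX')\le\lambda\delta(RX')+|R|\eta\le\lambda\delta(Y)+|R|\eta.\]
By greedy selection, there is such a set $R$ with $|R|\le\delta(Y)/\kappa$ and $[uX':RX']\le\kappa$ for all $u\in P$. Apply Lemma \ref{fubini} to $X'$, $RX'$, and an internal subset of $P$ of dimension at least $\delta(P)-\kappa$. Since $\delta(X')>2\kappa$, we find a non-zero $v\in X'$ with $[vP:RX']\le3\kappa$. Thus, for every finite $T\subset\Gamma$,
\[\delta(TP)=\delta(TvP)\le G(RX')+3\kappa|T|\le\lambda\delta(Y)+\kappa+3\kappa|T|.\]
Letting $\kappa\to0$, we obtain $G_1(\Gamma)\le\lambda\delta(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma\ne0$ be the coefficient of $xy$ in $g$. We use the identity
\begin{equation}\label{eq:mixed}
g(x,y)-g(x,y')-g(x',y)+g(x',y')=\gamma(x-x')(y-y').
\end{equation}
Suppose that $p_n,g_n,A_n,B_n$ form a counterexample for each $k=n$, and put $N_n=|A_n|$. Both sets have at least two elements, so (\ref{eq:mixed}) gives $|g_n(A_n,B_n)|\ge2$. As before, it follows that (\ref{eq:setup}) holds.

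Pass to the ultraproducts $g$, $A$, $B$. The set $\Gamma=A\setminus\{0\}$ has dimension $1$ and few products. By (\ref{eq:span}), $Y_0=\gamma^{-1}\spn{g(A,B)}$ is a space. Put $X=\spn{B-B}$, and fix $a_0\in A$. By (\ref{eq:mixed}), we have $(a-a_0)X\subset Y_0$ for all $a\in A$. In particular $X$ is a space, and $\delta(X)\ge\delta(B)\ge1/b$. Moreover $aX\subset Y_0+a_0X$ for all $a\in\Gamma$. Lemma \ref{petridis} gives $G_1(\Gamma)<\infty$, which contradicts Lemma \ref{key}.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:prod}, \ref{cor:poly}, and \ref{cor:exp}]
For Corollary \ref{cor:prod}, apply Theorem \ref{main} to $A$, $B$ and $g=xy$, with $b^2$ in place of $b$. The set $kS$ contains $k(AB)$, the set $S^{(k)}$ contains a dilate of $A^{(k)}$, and $|A|^{b^2}\ge|S|^b$.

Corollary \ref{cor:poly} holds because $f(A,\ldots,A)$ contains translates of both $A^{(k)}$ and $k\,g(A,A)$.

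For Corollary \ref{cor:exp}, apply Theorem \ref{main} to $A=B=\{h^x\colon x\in E\}$ and $g=xy$, with $3b^2$ in place of $b$. We may assume that $k\ge2$. Since $|A^{(k)}|\le kN\le N^2<|A|^{3b^2}$, we must have $|k(AA)|\ge|A|^{3b^2}\ge N^b$.
\end{proof}

We note that the $xy$-term is used only to bound $G_1(\Gamma)$. By Lemma \ref{key}, the estimate (\ref{eq:BC}) for all small subsets of $\Fp$ would follow from one further statement: an internal set of positive dimension, with few products and a span of finite dimension, has a subset $\Gamma$ of positive dimension with $G_1(\Gamma)<\infty$. We have not been able to prove this.

\end{document}
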